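\documentclass[twocolumn,amsmath,amssymb,floatfix]{revtex4}

\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Bounds on Electroweak Penguin and Fourth Generation CP Violation Effects in $B\to K\pi$ from Flavor Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how far a new CP phase in the electroweak penguin can reduce the color-suppressed tree amplitude $C$ needed for $A_{\rm CP}(B^+\to K^+\pi^0)-A_{\rm CP}(B^0\to K^+\pi^-)$. In the flavor SU(3) limit without annihilation, three direct asymmetries obey a relation valid to all orders in the subleading amplitudes. It gives a closed-form lower bound on $|C|$ that is independent of the new phase. For central data and an electroweak penguin of standard strength, no phase lowers the minimal $|C|$ by more than 12\%. A second bound, from $B^0\to K_S\pi^0$, covers larger CP-odd penguins. The symmetry-breaking terms are given explicitly. From the recently measured phase in $b\to s\mu^+\mu^-$, we estimate that a heavy fourth generation supplies at most a tenth of the observed difference.
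\end{abstract}

\maketitle

Penguin-dominated $b\to s$ decays are a natural place to look for CP violation (CPV) from New Physics (NP). A long-standing hint comes from the direct CP asymmetries in $B\to K\pi$~\cite{PDG},
\begin{eqnarray}
{\cal A}_{K\pi}&\equiv& A_{\rm CP}(K^+\pi^-)=-0.083\pm0.003,\nonumber\\
{\cal A}_{K\pi^0}&\equiv& A_{\rm CP}(K^+\pi^0)=+0.027\pm0.012,\nonumber\\
{\cal A}_{K^0\pi}&\equiv& A_{\rm CP}(K^0\pi^+)=-0.003\pm0.015.
\label{data}
\end{eqnarray}
The first two were expected to be similar in the Standard Model (SM), yet they differ by $\Delta{\cal A}_{K\pi}=(11.0\pm1.2)\%$. The time-dependent asymmetries of $B^0\to K_S\pi^0$ are less precise,
\begin{equation}
{\cal S}_{K_S\pi^0}=0.64\pm0.13,\quad {\cal A}_{K_S\pi^0}=0.00\pm0.08,
\label{dataS}
\end{equation}
to be compared with $\sin2\phi_1=0.71$.

Two remedies for $\Delta{\cal A}_{K\pi}$ have been pursued. One is a color-suppressed tree $C$ with a large strong phase relative to the color-allowed tree $T$~\cite{LMS05,GR06}. The other is a new weak phase in the electroweak penguin (EWP)~\cite{BFRS,HNS}. Hou, Li, Mishima and Nagashima~\cite{HLMN} combined the two in next-to-leading-order perturbative QCD (PQCD). They found that a fourth generation enlarges $\Delta{\cal A}_{K\pi}$ and lowers ${\cal S}_{K_S\pi^0}$, and they gave a first-order formula for both shifts in terms of a calculated strong phase.

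Higgs data have since excluded the minimal sequential fourth generation~\cite{Higgs}, but a CP-violating EWP remains a leading NP candidate. It has been studied through numerical fits~\cite{fits}, in QCD factorization~\cite{HSV}, and with isospin triangles and hadronic input from $B\to\pi\pi$~\cite{FJMV}. A recent global fit reproduces $\Delta{\cal A}_{K\pi}$ without NP when the hadronic amplitudes are left free~\cite{Fang}. The analytic arguments that $C/T$ needs a sizable phase~\cite{GR06,GPZ} assume the SM. To our knowledge, no such bound has been derived in the presence of a new EWP phase.

In this Letter we derive one, without calculating any hadronic matrix element. The starting point is the SU(3) relation between EWP and tree amplitudes~\cite{NR,GPY}. It is known that a new phase then rescales the CP-odd part of $T+C$~\cite{NR,FJMV}. Since it rescales that of $T-C$ in the opposite direction, the two remedies largely fail to add once ${\cal A}_{K\pi}$ is held at its measured value.

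Let us first lay out the amplitudes. We allow any NP with $\Delta I=0$, and NP with $\Delta I=1$ in the $(V-A)(V-A)$ operators $Q_{9,10}$. The operators $Q_{7,8}$, whose SM coefficients are small, are omitted until we turn to the fourth generation. The $\Delta I=1$ Hamiltonian then contains only two operators,
\begin{eqnarray}
&&H_{1}\propto v\,(c_1+c_2)\,Q_+ + w\,(c_1-c_2)\,Q_-,\nonumber\\
&&Q_\pm=(\bar bu)(\bar us)\pm(\bar bs)(\bar uu)-(u\to d),
\label{H}
\end{eqnarray}
with $c_1\simeq1$, $v=e^{i\phi_3}-z_+$, $w=e^{i\phi_3}+z_-$, and
\begin{equation}
z_\pm=-\frac32\left|\frac{V_{tb}V_{ts}}{V_{ub}V_{us}}\right|\frac{c_9\pm c_{10}}{c_1\pm c_2}.
\label{z}
\end{equation}
In the SM $z_+\simeq z_-\simeq0.65$, equal to within a few percent~\cite{GPY,GPZ}. NP that enters $c_9$ at the weak scale shifts both equally at leading logarithm, because $c_9\pm c_{10}$ and $c_1\pm c_2$ run alike in QCD. We therefore set $z_\pm=z$, an arbitrary complex number, and write $q=|z|$.

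Let $M_f$ stand for $A(K^0\pi^+)$, $-\sqrt2A(K^+\pi^0)$, $-A(K^+\pi^-)$ and $\sqrt2A(K^0\pi^0)$. Isospin alone gives
\begin{eqnarray}
M_{K^0\pi}&=&P,\nonumber\\
M_{K\pi^0}&=&P+vD_++wD_-,\label{amp}\\
M_{K\pi}&=&P+\tfrac{v}{2}(D_++F_+)+\tfrac{w}{2}(D_-+F_-),\nonumber\\
M_{K^0\pi^0}&=&P-\tfrac{v}{2}(D_+-F_+)-\tfrac{w}{2}(D_--F_-),\nonumber
\end{eqnarray}
where $D_\pm$ and $F_\pm$ are CP-even matrix elements of $Q_\pm$. The conjugate amplitudes $\bar M_f$ follow from $P,v,w\to\bar P,v^*,w^*$. The tree amplitudes are defined by
\begin{eqnarray}
D&\equiv&D_++D_-=T+C,\nonumber\\
F&\equiv&F_++F_-=T-C.
\end{eqnarray}
Nothing is assumed about $P$ and $\bar P$. Choosing the overall scale and strong phase, we write
\begin{equation}
P=(1-p)\,e^{i\chi},\qquad \bar P=(1+p)\,e^{-i\chi},
\end{equation}
so that $p\simeq{\cal A}_{K^0\pi}/2$. The weak phase $\chi$ is of order $1^\circ$ in the SM.

We use two published SU(3) results. First, $D_-=0$, since the sextet $Q_-$ cannot take a $B$ meson to the 27-plet that contains the $I=3/2$ state~\cite{NR}. Second, $-F_+$ equals the sum of the annihilation and $W$-exchange amplitudes~\cite{GPY}, which is power suppressed. We call $D_-=F_+=0$ the symmetry limit. The results are stated in this limit and for $p=0$, and the omitted terms are restored below.

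The weak phases enter through three real numbers,
\begin{equation}
s=\sin(\phi_3-\chi),\quad y=\im(ze^{-i\chi}),\quad u=\im(ze^{-i\phi_3}).
\end{equation}
We take $s>0$, using the freedom $\chi\to\chi+\pi$. The data enter through $\Delta_f=(|\bar M_f|^2-|M_f|^2)/2=R_f{\cal A}_f$, where $R_f=(|\bar M_f|^2+|M_f|^2)/2$. The rates of Ref.~\cite{PDG} give $R_{K\pi}=0.90$, $R_{K\pi^0}=1.10$ and $R_{K^0\pi^0}=0.91$, hence
\begin{eqnarray}
a&\equiv&\Delta_{K\pi}-\Delta_{K^0\pi}=-0.072\pm0.016,\nonumber\\
b&\equiv&\Delta_{K\pi^0}-\Delta_{K^0\pi}=+0.033\pm0.020.
\label{ab}
\end{eqnarray}
The errors are correlated, and $b-a=0.105\pm0.014$ is the rate-weighted version of $\Delta{\cal A}_{K\pi}$. Finally, let
\begin{equation}
r=|D|,\quad \rho=\frac{C}{T+C},\quad x=1-2\,\re\rho .
\end{equation}
Note that $x\ge0$ is the same as $|C|\le|T|$.

Our basic result, for any $y\ne s$, is
\begin{equation}
2\,\im\big[(s+y+uD^*)\,C\big]=\frac{s\,b}{s-y}-a,
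\label{rel1}
\end{equation}
or equivalently
\begin{equation}
4\big[(s+y)\re D+ur^2\big]\im\rho=b-2a+\frac{s+y}{s-y}\,xb.
\label{rel2}
\end{equation}
These involve no expansion in $T$, $C$ or $z$. They lead to the first of two bounds, which together cover the whole $z$ plane.

(i) Suppose $|y|<s$, which holds for every phase of $z$ if $q<s$. If $a\le0\le b$, then
\begin{equation}
|C|\ge\Phi(1),
\label{boundC}
\end{equation}
and for $0\le x\le1$
\begin{equation}
r\,|\im\rho|\ge\Phi(x).
\label{boundI}
\end{equation}
Here $L=2+qr/s$ and
\begin{equation}
\Phi(x)=\frac{\Big[\sqrt{xb}+\sqrt{xb+L\big(\frac{1-x}{2}\,b-a\big)}\,\Big]^2}{2sL^2}.
\label{Phi}
\end{equation}

(ii) Suppose $|y|\ge s$, so that the CP-odd part of $z$ exceeds that of $e^{i\phi_3}$. Define $\chi_0$ by
\begin{equation}
{\cal S}_{K_S\pi^0}=\sqrt{1-{\cal A}_{K_S\pi^0}^2}\,\sin2(\phi_1+\chi_0).
\label{S}
\end{equation}
Then, whatever the value of $q$,
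\begin{eqnarray}
&&|C|\ge\tfrac12\,(r-\kappa/s),\label{boundS}\\
&&\kappa^2=\tfrac12R_{K^0\pi^0}\Big[1-\sqrt{1-{\cal A}_{K_S\pi^0}^2}\cos2(\chi_0-\chi)\Big].\nonumber
\end{eqnarray}

\begin{table}[t]
\begin{center}
\begin{tabular}{lcccccc}
\hline\hline
 & & & \multicolumn{2}{c}{$|C|$} & \multicolumn{2}{c}{$|\im\rho|$}\\
Input & $a$ & $b$ & SM & NP & SM & NP\\
\hline
central & $-0.072$ & 0.033 & 0.051 & 0.045 & 0.25 & 0.21\\
${\cal A}_{K\pi^0}+1\sigma$ & $-0.072$ & 0.046 & 0.057 & 0.053 & 0.28 & 0.24\\
${\cal A}_{K\pi^0}-1\sigma$ & $-0.072$ & 0.020 & 0.045 & 0.037 & 0.23 & 0.18\\
${\cal A}_{K^0\pi}+1\sigma$ & $-0.087$ & 0.018 & 0.051 & 0.041 & 0.26 & 0.20\\
${\cal A}_{K^0\pi}-1\sigma$ & $-0.057$ & 0.048 & 0.051 & 0.048 & 0.24 & 0.21\\
\hline\hline
\end{tabular}
\end{center}
\caption{Lower bounds in the symmetry limit on $|C|$ (in units of $|P|$) and on $|\im\rho|$ at $x=0.6$, for $q=0.65$. The NP columns use $\Phi$ and hold for every phase of $z$. The SM columns use $[(1+x)b/2-a]/[2s(1+qr)]$ in place of $\Phi(x)$, as follows from Eqs.~(\ref{rel1}) and (\ref{rel2}) for real $z$.}
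\label{tab}
\end{table}

Table~\ref{tab} evaluates bound (i) for $\phi_3=66^\circ$, $\chi=0$, and $r=0.19$ as obtained from $B^+\to\pi^+\pi^0$~\cite{FJMV}. At the central values the best possible phase lowers the minimal $|C|$ from 0.051 to 0.045. The bound is saturated to within 1\% at $\arg z\simeq150^\circ$ with $\re D>0$, so $a$, $b$ and $r$ alone allow no real improvement. Doubling $q$ lowers it only to 0.041. Setting $s=1$, the least favorable choice of $\phi_3$ and $\chi$, gives 0.042.

The bound on $\im\rho$ shows that the required part of $C$ is absorptive. QCD factorization at two loops gives the central value $C/T\simeq0.24-0.08i$ for $\pi\pi$~\cite{BHL}, or $x\simeq0.6$ and $\im\rho\simeq-0.05$. The data demand four times this imaginary part even with the most helpful phase. Taking the same $x$, the SM demands five times as much.

On the branch of Eq.~(\ref{S}) with small $\chi_0$, the central values in Eq.~(\ref{dataS}) give $\kappa\simeq0.045$, and bound (ii) reads $|C|\ge0.07$. A very large CP-odd EWP thus needs a larger $|C|$ than the SM does, although $C/T$ may then be real.

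Both bounds are limited by present errors. The sign of $b$ is known only at $1.6\sigma$, and at $b=0$ with $b-a$ fixed, $\Phi(1)$ falls to about half the SM value. Bound (ii) drops to 0.03 if ${\cal S}_{K_S\pi^0}$ is lower by $1\sigma$.

We now derive these results. Each amplitude in Eq.~(\ref{amp}) has the form $M=P+vX+wY$ with CP-even $X$ and $Y$. Write $ve^{-i\chi}=c_v+i(s-y)$ and $we^{-i\chi}=c_w+i(s+y)$, and note that $\im(v^*w)=2u$. Squaring $M$ and $\bar M$ gives the identity
\begin{eqnarray}
\Delta&=&2(s-y)\,\im X+2(s+y)\,\im Y+4u\,\im(X^*Y)\nonumber\\
&&+\,2p\,(1+c_v\re X+c_w\re Y).
\label{master}
\end{eqnarray}
In the symmetry limit $(X,Y)=(D,0)$ for $K^+\pi^0$ and $(D/2,F/2)$ for $K^+\pi^-$. For $p=0$, therefore,
\begin{eqnarray}
b&=&2(s-y)\,\im D,\nonumber\\
2a-b&=&2(s+y)\,\im F+2u\,\im(D^*F).
\label{two}
\end{eqnarray}
Substituting $F=D-2C$ gives
\[
a=2s\,\im D-2\,\im[(s+y+uD^*)C],
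\]
and eliminating $\im D$ yields Eq.~(\ref{rel1}). Setting $C=\rho D$ and using the first of Eqs.~(\ref{two}) again yields Eq.~(\ref{rel2}).

For bound (i), put $h=1-y/s$, so that $0<h<2$. Since $|u|\le q$, both $|s+y+uD^*|$ and $|(s+y)\re D+ur^2|/r$ are at most $s(L-h)$. Equations~(\ref{rel1}) and (\ref{rel2}) then bound $|C|$ and $r|\im\rho|$ from below by
\begin{equation}
\frac{A+B/h}{2s\,(L-h)},\quad A=\frac{1-x}{2}\,b-a,\quad B=xb,
\end{equation}
with $x$ replaced by 1 in the case of $|C|$. Both $A$ and $B$ are nonnegative. Partial fractions and the Cauchy--Schwarz inequality give
\begin{eqnarray}
\frac{A+B/h}{L-h}&=&\frac1L\left[\frac{B}{h}+\frac{B+AL}{L-h}\right]\nonumber\\
&\ge&\frac{\big(\sqrt B+\sqrt{B+AL}\,\big)^2}{L^2},
\end{eqnarray}
which proves Eqs.~(\ref{boundC}) and (\ref{boundI}).

For bound (ii) we isolate the CP-odd part of an amplitude, a device used for SM bounds in Ref.~\cite{GGR}. In the symmetry limit $M_{K^0\pi^0}=P+zT-e^{i\phi_3}C$, so that
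\begin{equation}
M_{K^0\pi^0}e^{-i\chi}-\bar M_{K^0\pi^0}e^{i\chi}=-2i\,[(s+y)C-yD].
\label{odd}
\end{equation}
The mixing-induced asymmetry is $2\,\im\lambda/(1+|\lambda|^2)$ with $\lambda=-e^{-2i\phi_1}\bar M/M$. Equation~(\ref{S}) thus identifies $2\chi_0$ with $\arg(M/\bar M)$, and the left side of Eq.~(\ref{odd}) has modulus $2\kappa$. The triangle inequality gives $|s+y||C|\ge|y|r-\kappa$. For $|y|\ge s$ we have $|s+y|\le2|y|$ and $\kappa/|y|\le\kappa/s$, and Eq.~(\ref{boundS}) follows.

Equations~(\ref{two}) explain why the new phase helps so little. At first order in $T$ and $C$ it multiplies $b$ by $1-y/s$ and $2a-b$ by $1+y/s$. For $|y|<s$ it cannot reverse either sign. A real $C/T$ of modulus below one gives $b$ and $2a-b$ the same sign at this order, while the data prefer opposite signs.

The PQCD results in Table~I of Ref.~\cite{HLMN} follow this pattern. They correspond to $(a,b)=(-0.112,-0.024)$ in the SM and $(-0.159,-0.009)$ with the fourth generation. The change in $2a-b$ gives $y/s\simeq0.55$. This predicts $b\simeq-0.011$, in agreement within the rounding of that table. In particular $b$ stays negative. The positive ${\cal A}_{K\pi^0}=1\%$ found there rests on ${\cal A}_{K^0\pi}=2\%$, and the gain in $\Delta{\cal A}_{K\pi}$ comes with ${\cal A}_{K\pi}=-15\%$.

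Next we restore the omitted terms. Applying Eq.~(\ref{master}) to the full amplitudes of Eq.~(\ref{amp}), one finds that Eqs.~(\ref{two}) hold exactly after $a\to a-\theta_a$ and $b\to b-\theta_b$, where
\begin{eqnarray}
\theta_a&=&2\,\im[(y+uT^*)G]\nonumber\\
&&+\,p\,[c_v\re(D-G)+c_w\re(F+G)],\nonumber\\
\theta_b&=&4\,\im[(y+uD^*)D_-]\nonumber\\
&&+\,2p\,[c_v\re D_++c_w\re D_-],
\label{theta}
\end{eqnarray}
and $G=D_--F_+$. Equations~(\ref{rel1}) and (\ref{rel2}) and bound (i) therefore hold with the same replacement, assuming only isospin and Eq.~(\ref{H}). In bound (ii) one replaces $\kappa$ by $\kappa+|p|$ and $r$ by $r-|D_-+F_+|$.

The terms in $p$ are below 0.005 for $|p|\le0.01$. The others are of second order in the small amplitudes when $y\simeq0$, but they grow with $y$. As an illustration take $|D_-|=|F_+|=0.05\,r$ with arbitrary phases. The first value allows a 10\% or $6^\circ$ violation of the EWP--tree relation, at or above the estimates quoted in Ref.~\cite{GPZ}. At $y\simeq0.35$, where $\Phi(1)$ is approached, $\theta_{a,b}$ can then reach 0.02. The figure of 12\% is thus specific to the symmetry limit.

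A weaker statement is more robust, since $D_-$ cancels at first order in $\theta_b-2\theta_a$. For $|y|<s$, $|C|\le|T|$ and $b\ge\theta_b$, Eq.~(\ref{rel2}) gives
\begin{equation}
r\,|\im\rho|\ge\frac{b-2a-(\theta_b-2\theta_a)}{4(s+q+qr)}.
\end{equation}
With the same breaking, $q=0.65$ and $|T|\lesssim r$, this still requires $|\im\rho|\gtrsim0.11$.

Our relation also fixes the violation of the asymmetry sum rule~\cite{Gronau}. The linear terms of Eq.~(\ref{master}) cancel in $I\equiv\Delta_{K\pi}+\Delta_{K^0\pi}-\Delta_{K\pi^0}-\Delta_{K^0\pi^0}$, leaving
\begin{equation}
I=2u\,\im\big(D_+^*F_-+F_+^*D_--2D_+^*D_-\big).
\label{I}
\end{equation}
In the symmetry limit this is $-4ur^2\,\im\rho$, the term identified for the SM in Ref.~\cite{GPZ} and estimated there at $-(1$--$2)\%$. Equation~(\ref{rel2}) expresses it through measured asymmetries for any $z$. In the SM, where $y=0$ and $u=-qs$,
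\begin{equation}
I=\frac{qr^2\,(b-2a+xb)}{\re D-qr^2}=-0.021\pm0.003.
\end{equation}
We have taken $\re D\simeq-r$, the sign favored by $R_{K\pi^0}>1$. The error covers the data and $0\le x\le1$. Symmetry breaking of the above size adds up to about 0.01.

It has recently been argued~\cite{iso} that isospin alone makes both $\Delta I=1$ EWP amplitudes proportional to the tree amplitudes, so that $I=0$ exactly and the data conflict with the SM at 4--5$\sigma$. In Eq.~(\ref{amp}) that proportionality means $D_-=F_-=0$. Isospin does not imply this, because $Q_+$ and $Q_-$ are distinct operators with the same isospin. In the symmetry limit $F_-=0$ would mean $T=C$, whereas $F_-\simeq T$ at large $N_c$. The quoted discrepancy therefore tests an additional assumption.

We finally return to the fourth generation. Up to constants, the weak-scale coefficients are~\cite{BBL}
\begin{eqnarray}
c_9&=&\frac{\alpha}{6\pi}\left[4Z_0-\frac{2(X_0+Y_0)}{\sin^2\theta_W}\right],\nonumber\\
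c_7&=&\frac{2\alpha}{3\pi}Z_0,\qquad C_{10}^{\,\ell}=-\frac{Y_0}{\sin^2\theta_W},
\end{eqnarray}
where $C_{10}^{\,\ell}$ multiplies the axial $b\to s\ell^+\ell^-$ operator. For $m_{t'}\gg M_W$ the $Z$ penguin dominates, and the loop functions $X_0$, $Y_0$, $Z_0$ all tend to $m_{t'}^2/8M_W^2$. The mass and mixing of the $t'$ then drop out of the ratios of the shifts. One obtains $\delta c_7=-\tan^2\theta_W\,\delta c_9$ and, from Eq.~(\ref{z}),
\begin{eqnarray}
|\im z|&=&\frac{\alpha}{\pi}\cos^2\theta_W\left|\frac{V_{tb}V_{ts}}{V_{ub}V_{us}}\right||\im C_{10}^{\,\ell}|\nonumber\\
&\simeq&0.094\,|\im C_{10}^{\,\ell}|.
\end{eqnarray}
Such a link between $z$ and rare decays was exploited in Refs.~\cite{BFRS,HSV}, and it holds for any left-handed flavor-changing $Z$ coupling.

LHCb has now measured $\im C_{10}^{\,\ell}=-0.17\pm0.14\pm0.04$~\cite{LHCb}. For $\chi\simeq0$ this gives $|y|<0.043$ at $2\sigma$, a tenth of the value reached in Ref.~\cite{HLMN}. At first order Eqs.~(\ref{two}) and (\ref{odd}) give the shifts
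\begin{equation}
\delta(b-a)=-\frac{y}{s}\,a,\quad
\delta{\cal S}_{K_S\pi^0}=2y\cos2\phi_1\,\re T,
\end{equation}
so the strong phase needed for $\Delta{\cal A}_{K\pi}$ in Ref.~\cite{HLMN} is replaced by the measured $a$. The two shifts are at most about 0.003 and 0.011 in magnitude. Symmetry does not fix the matrix elements of $Q_7$. If they are no larger than those of $Q_9$, they add at most about 0.005 to each, whatever their phase. We thus estimate $|\delta\Delta{\cal A}_{K\pi}|\lesssim0.01$ and $|\delta{\cal S}_{K_S\pi^0}|\lesssim0.02$ for a heavy $t'$.

To summarize, we have obtained an all-order relation among the $B\to K\pi$ asymmetries in the presence of a CP-violating EWP, and from it lower bounds on $C$ that cover every phase of the EWP. In the symmetry limit and at present central values, such a phase removes little of the need for a large $C$. The bounds do not extend to $\phi K$ and $\rho K$, or to NP with a large $Q_7$ component. Establishing ${\cal A}_{K\pi^0}>{\cal A}_{K^0\pi}$ and sharpening ${\cal S}_{K_S\pi^0}$ at LHCb and Belle~II would make both of them firm.

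\end{document}
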